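# Sharp many-particle Hardy inequalities for Aharonov–Bohm potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the best constant $\kappa_N(\alpha)$ in the Hardy inequality with weight $\sum_{j<k}|x_j-x_k|^{-2}$ for $N$ planar particles, each carrying an Aharonov–Bohm flux $\alpha$. For small flux we prove that $\kappa_N(\alpha)$ is exactly the two-particle constant $2\alpha^2$ for all $N\le e^{(2-o(1))/\alpha}$, and that the number $2$ in the exponent is optimal. Beyond this threshold, $\kappa_N(\alpha)\sim 8\alpha^2(\tau-1)/\tau^2$, where $\tau=\alpha\log N$. For every fixed nonintegral flux we identify the limit of $\kappa_N(\alpha)\log N$, both for distinguishable particles and for anyons. The previous lower bounds decayed at least as fast as $1/N$. The main tool is a Laptev–Weidl inequality with any number of poles, which keeps the critical coefficient at each pole and has a remainder linear in the flux.

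## 1. Introduction

The planar Hardy inequality holds only with constant zero, but a magnetic flux restores it. Let $\mathbf a(x):=x^\perp/|x|^2$, where $x^\perp$ is the rotation of $x\in\mathbb R^2$ by $\pi/2$, and put $\bar\alpha:=\operatorname{dist}(\alpha,\mathbb Z)$. Laptev and Weidl [LW] proved, with sharp constant, that
$$
\bar\alpha^2\int_{\mathbb R^2}\frac{|f|^2}{|x|^2}\,dx\le\int_{\mathbb R^2}|(\nabla-i\alpha\mathbf a)f|^2\,dx,\qquad f\in C_c^\infty(\mathbb R^2\setminus\{0\}).\tag{1.1}
$$

Castro and Zuniga [CZ] consider, in any dimension, potentials that are transverse, homogeneous of degree $-1$ and singular on a cone. They obtain sharp Hardy–trace and fractional Hardy inequalities for radial weights. Such weights allow separation of variables, but they see only the vertex of the cone.

A basic potential in this class describes $N$ particles that each carry a solenoid. For $X=(x_1,\dots,x_N)\in\mathbb R^{2N}$, let
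$$
\mathbf A=(\mathbf A_1,\dots,\mathbf A_N),\qquad \mathbf A_j(X):=\alpha\sum_{k\ne j}\mathbf a(x_j-x_k),\qquad \nabla_{\mathbf A_j}:=\nabla_{x_j}-i\mathbf A_j .
$$
Its singular cone $\Gamma$ is the set where some $r_{jk}:=|x_j-x_k|$ vanishes, and the natural weight is singular on all of $\Gamma$. Set
$$
T[u]:=\sum_{j=1}^N\int_{\mathbb R^{2N}}|\nabla_{\mathbf A_j}u|^2\,dX,\qquad W:=\sum_{j<k}r_{jk}^{-2},\qquad \mathcal C_N:=C_c^\infty(\mathbb R^{2N}\setminus\Gamma).
$$
We denote by $\kappa_N(\alpha)$ the largest constant in
$$
\kappa\int_{\mathbb R^{2N}}W|u|^2\,dX\le T[u],\qquad u\in\mathcal C_N,\tag{1.2}
$$
and by $\kappa_N^{\rm s}(\alpha)\ge\kappa_N(\alpha)$ the largest constant for permutation-symmetric $u$. Symmetric functions describe anyons, with $\alpha=0$ corresponding to bosons and $\alpha=1$ to fermions. Gauge transformations and complex conjugation reduce the flux to $[0,\frac12]$ for $\kappa_N$ and to $[0,1]$ for $\kappa^{\rm s}_N$. Separating the center of mass and using (1.1) gives $\kappa_2=\kappa_2^{\rm s}=2\alpha^2$ for $0\le\alpha\le\frac12$.

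Inequality (1.2) was introduced by Hoffmann-Ostenhof, Hoffmann-Ostenhof, Laptev and Tidblom [HHLT]. Their argument, which builds on Balinsky's inequality for several poles [B], gives
$$
\kappa_N(\alpha)\ge2\min_{1\le l<N}l^{-2}\operatorname{dist}(l\alpha,\mathbb Z)^2 .
$$
This equals $2\alpha^2$ when $\alpha(N-1)\le\frac12$. However, it is always $O(N^{-2})$, and for rational $\alpha$ it vanishes when $N$ is large, because a cluster with integral total flux is invisible from outside. For anyons, Lundholm and Solovej [LSo] obtained a bound of order $1/N$ when $\alpha$ is a fraction with odd numerator. Rougerie and Yang [RY] obtained one of order $1/N^2$ for all $\alpha\in(0,1]$.

We ask for the true value of the constant. For $t>0$ let
$$
\mathcal K(\alpha,t):=\begin{cases}2\alpha^2,&t\ge\alpha,\\ 2t(2\alpha-t),&t<\alpha.\end{cases}
$$

**Theorem 1.1 (Sharp many-particle magnetic Hardy inequality).** *For every $\varepsilon\in(0,1]$ there is $\alpha_\varepsilon>0$ such that, for $0<\alpha\le\alpha_\varepsilon$ and all $N\ge2$,*
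$$
\mathcal K\Big(\alpha,\frac{2-\varepsilon}{\log N}\Big)\le\kappa_N(\alpha)\le\mathcal K\Big(\alpha,\frac{2+\varepsilon}{\log N}\Big).\tag{1.3}
$$
*Moreover:*

1. *If $N\le e^{(2-\varepsilon)/\alpha}$, then $\kappa_N(\alpha)=\kappa_N^{\rm s}(\alpha)=2\alpha^2$.*
2. *If $N>e^{(2+\varepsilon)/\alpha}$, then $\kappa_N(\alpha)<2\alpha^2$.*

Part 1 is an exact equality, valid for exponentially many particles.

The threshold has a formal explanation. Write $\kappa=2(\alpha^2-\nu^2)$ and consider a gas of density $\varrho$. Per unit area, the average magnetic field costs the Landau energy $2\pi\alpha\varrho^2$, and the residual repulsion at collisions costs $2\pi\nu\varrho^2$. The tail of $\kappa W$ gains $\frac\pi2\kappa\varrho^2\log N$. These terms balance when $(\alpha-\nu)\log N=2$.

The difficulty is that every collision is critical at $\kappa=2\alpha^2$, so no fraction of $T$ can be set aside to absorb errors. We show that a fraction of the Dirichlet energy of $|u|$ can.

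**Theorem 1.2 (Deficit bound and nonattainment).** *For $0<\alpha\le\alpha_\varepsilon$, $3\le N\le e^{(2-\varepsilon)/\alpha}$ and $u\in\mathcal C_N$,*
$$
T[u]-2\alpha^2\int W|u|^2\ge\frac{\varepsilon}{48}\int\big|\nabla|u|\big|^2 .
$$
*The constant $2\alpha^2$ is not attained in the completion of $\mathcal C_N$ with respect to $T^{1/2}$.*

For general flux, let $\Lambda:=(0,1)^2$ and introduce the Neumann energies
$$
E_n:=\inf\Big\{\int_{\Lambda^n}|\nabla_{\mathbf A}u|^2:\ u\in\mathcal C_n,\ \int_{\Lambda^n}|u|^2=1\Big\},\qquad e(\alpha):=\liminf_{n\to\infty}\frac{E_n}{n^2}.
$$
Define $E_n^{\rm s}$ and $e^{\rm s}(\alpha)$ in the same way with symmetric functions. Thus $e^{\rm s}(\alpha)$ is the energy per particle of the ideal anyon gas at unit density.

**Theorem 1.3 (Arbitrary flux).**

1. *There are absolute constants $c,C>0$ such that, for $0<\alpha\le\frac12$ and $N\ge2$,*
$$
\frac{c\,\alpha^2}{1+\alpha\log N}\le\kappa_N(\alpha)\le\kappa_N^{\rm s}(\alpha)\le\frac{C\alpha^2}{1+\alpha\log N}.
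$$
2. *For every $\alpha\notin\mathbb Z$, the numbers $e(\alpha)$ and $e^{\rm s}(\alpha)$ are positive and finite, and*
$$
\lim_{N\to\infty}\kappa_N(\alpha)\log N=\frac2\pi\,e(\alpha),\qquad \lim_{N\to\infty}\kappa^{\rm s}_N(\alpha)\log N=\frac2\pi\,e^{\rm s}(\alpha).
$$

**Remark 1.4.** For anyons, these results place the largest $N$ with $\kappa_N^{\rm s}=2\alpha^2$ between $e^{(2-o(1))/\alpha}$ and $e^{C/\alpha}$ as $\alpha\to0$. We do not determine the constant in the exponent in that case. We also do not compute $\alpha_\varepsilon$.

Finally, let $L_j$ be the Friedrichs extension of $-(\nabla_{x_j}-i\mathbf A_j)^2$ on $\mathcal C_N$.

**Theorem 1.5 (Fractional powers).** *Let $0<\sigma<1$ and $\alpha\notin\mathbb Z$. The best constant in*
$$
\kappa\sum_{j<k}\int\frac{|u|^2}{r_{jk}^{2\sigma}}\le\sum_{j=1}^N\|L_j^{\sigma/2}u\|_2^2,\qquad u\in\mathcal C_N,\quad N\ge3,
$$
*lies between two positive multiples of $N^{\sigma-1}$, with factors depending only on $\sigma$ and $\alpha$.*

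Without flux, this constant has order $1/N$ [FHLS].

**Related work.** For planar fermions, Frank, Hoffmann-Ostenhof, Laptev and Solovej [FHLS] conjectured that $\kappa_N^{\rm s}(1)\log N\to4$. This was recently proved by Schulz [S] and by Visconti [V]. Since $e^{\rm s}(1)=2\pi$, Theorem 1.3 extends their formula to every intermediate statistics, where the energy has no one-particle description. Lundholm and Seiringer [LSe] showed that $e^{\rm s}(\alpha)$ is comparable to $\alpha$ on $[0,1]$.

Several tools below come from earlier work. Stopping partitions with Neumann bracketing were applied to anyons in [LSo], and dyadic squares and Neumann energies also underlie [S]. Separated particles are decoupled by a gauge transformation as in [LSe]. The exchange of a singular interaction for a soft nearest-neighbor potential goes back to Dyson [D], and in the plane to Lieb and Yngvason [LY]. Trial states with a power-law pair factor appear in [LSe]. Estimate (3.3) is a version, with boundary terms, of the classical lower bound of a magnetic Laplacian by its field [AHS].

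Section 2 contains the gauge and geometric preliminaries. Section 3 proves the inequality with many poles, and Section 4 estimates the long-range part of $W$. Theorems 1.1 and 1.2 are proved in Section 5, Theorem 1.3 in Section 6, and Theorem 1.5 in Section 7.

## 2. Preliminaries

The letters $c,C$ denote positive constants, which are absolute unless a subscript indicates otherwise. We use the diamagnetic inequality $|\nabla_{x_j}|u||\le|\nabla_{\mathbf A_j}u|$ throughout.

Locally on $\mathbb R^{2N}\setminus\Gamma$,
$$
\mathbf A=\alpha\nabla\sum_{j<k}\arg(x_j-x_k).\tag{2.1}
$$
If $x_j$ and $x_k$ range over disjoint convex sets, then $\arg(x_j-x_k)$ has a smooth branch, and this pair can be removed from $\mathbf A$ by a gauge transformation.

**Lemma 2.1 (Gluing).** *Let $\Lambda_1,\dots,\Lambda_p$ be disjoint open squares, and let $u_i\in C_c^\infty(\Lambda_i^{n_i}\setminus\Gamma)$ be normalized in $L^2$. There is $u\in\mathcal C_{n_1+\dots+n_p}$ with $|u|=\bigotimes_i|u_i|$ and $T[u]=\sum_iT[u_i]$. If every $u_i$ is symmetric, symmetrizing and normalizing $u$ changes neither $T[u]$ nor $\int W|u|^2$. Consequently, $\kappa_N$ and $\kappa_N^{\rm s}$ are nonincreasing in $N$.*

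*Proof.* Multiply $\bigotimes_iu_i$ by $e^{i\alpha\arg(x_j-x_k)}$ for every pair of particles in different squares, using one branch for each pair of squares. In the symmetrization, distinct assignments of particles to squares have disjoint supports. For the last assertion, add one particle in a distant square whose side tends to infinity. ∎

For $N\ge3$ and $X\notin\Gamma$, let $d_k$ be the distance from $x_k$ to its *second* nearest neighbor. For $j\neq k$, put
$$
\delta_{kj}:=\min_{l\ne j,k}r_{kl},\qquad B_{kj}:=B(x_k,\delta_{kj}/2).
$$
For fixed $j$, these open discs are disjoint and do not depend on $x_j$. Define
$$
I_j:=\sum_{k\ne j}\frac{\mathbf 1_{B_{kj}}(x_j)}{r_{jk}^2},\qquad w_j:=\sum_{k\ne j}\frac{8\,\mathbf 1_{B_{kj}}(x_j)}{\delta_{kj}^2},\qquad Y_j:=\sum_{k\ne j}\frac{\mathbf 1_{2B_{kj}}(x_j)}{\delta_{kj}^2},
$$
and set $I:=\sum_jI_j$, $w:=\sum_jw_j$ and $Y:=\sum_kd_k^{-2}$.

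The condition $x_j\in2B_{kj}$ says that $x_j$ is the unique nearest neighbor of $x_k$, and in that case $\delta_{kj}=d_k$. Hence $Y=\sum_jY_j$ almost everywhere, and
$$
2W-I=\sum_{j\ne k:\ 2r_{jk}\ge d_k}r_{jk}^{-2},\tag{2.2}
$$
where the sum runs over ordered pairs.

**Lemma 2.2 (Enlarging the discs).** *For fixed $j$, each point lies in at most five of the discs $2B_{kj}$. For every real, compactly supported Lipschitz function $\rho$ on $\mathbb R^{2N}$,*
$$
\int Y_j\rho^2\le C\int\big(w_j\rho^2+|\nabla_{x_j}\rho|^2\big).
$$

*Proof.* If $x\in2B_{kj}\cap2B_{lj}$, then $x_kx_l$ is strictly the longest side of the triangle $xx_kx_l$. The angle at $x$ therefore exceeds $\pi/3$, which gives the first claim. For a disc $B$ of radius $R$, the Poincaré inequality gives
$$
R^{-2}\int_{2B}\rho^2\le C\Big(R^{-2}\int_B\rho^2+\int_{2B}|\nabla\rho|^2\Big).
$$
Apply this in the variable $x_j$, sum over $k$, and integrate in the other variables. ∎

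Let $N>M\ge2$, and suppose that all the points lie in a half-open square $Q_0$. When a compactly supported function is given, we choose $Q_0$ so that $Q_0^N$ contains its support. Let $\mathcal P=\mathcal P(X)$ be the finite partition of $Q_0$ into maximal dyadic subsquares containing at most $M$ points.

We write $n_Q$ for the number of points in $Q$, $Q(k)$ for the square of $\mathcal P$ containing $x_k$, and $\ell_k$ for its side. Put
$$
S:=\sum_{Q\in\mathcal P}\frac{n_Q^2}{|Q|}.
$$
Moving each $x_k$ within $Q(k)$ changes no occupation number of a square in $\mathcal P$ or of its ancestors. Thus, up to a null set, $Q_0^N$ is a countable disjoint union of *cells* $\prod_kQ(k)$, and $\mathcal P$ and $S$ are constant on each cell.

**Lemma 2.3 (The stopping partition).** *One has $S\le8MY$. Moreover, if $\gamma\ge0$ and the numbers $\gamma_n\ge0$ satisfy $\gamma_n\ge\gamma n^2$ for $n_0\le n\le M$, then*
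$$
\sum_{Q\in\mathcal P}\frac{\gamma_{n_Q}}{|Q|}\ge\gamma\Big(1-\frac{100\,n_0^2}{M^2}\Big)S.\tag{2.3}
$$

*Proof.* The parent of $Q(k)$ contains at least three points, so $d_k^2\le8\ell_k^2$. Hence $S\le M\sum_k\ell_k^{-2}\le8MY$.

Starting from any subdivided square and passing repeatedly to its most populated child, we reach some $Q'\in\mathcal P$ with $n_{Q'}>M/4$. Each $Q'$ has at most one ancestor of each size. Therefore
$$
\sum_{Q\in\mathcal P}\frac1{|Q|}\le\sum_{P\text{ subdivided}}\frac{16}{|P|}\le\frac{16}3\sum_{Q'\in\mathcal P,\ n_{Q'}>M/4}\frac1{|Q'|}\le\frac{100}{M^2}S .
$$
Since $\gamma_n\ge\gamma(n^2-n_0^2)$ for $n\le M$, this proves (2.3). ∎

## 3. A Laptev–Weidl inequality with many poles

The next inequality is uniform in the number and position of the poles, and it imposes no condition on their total flux.

**Proposition 3.1 (Critical poles with a remainder).** *There is $c_0>0$ with the following property. Let $0<\eta\le\frac14$ and $0\le\nu\le\alpha\le c_0\eta^2$. Let $B_k=B(y_k,R_k)$ be finitely many disjoint discs, and let $A=\alpha\sum_k\mathbf a(\cdot-y_k)$. Then every $u\in C_c^\infty(\mathbb R^2\setminus\{y_k\}_k)$ satisfies*
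$$
\int|\nabla_Au|^2\ge\eta\int\big|\nabla|u|\big|^2+\sum_k\int_{B_k}\Big(\frac{\alpha^2-\nu^2}{|x-y_k|^2}+(1-4\eta)\frac{2(\alpha+\nu)}{R_k^2}\Big)|u|^2 .
$$

*Proof.* *Inside the discs.* Near $\overline{B_k}$, the potential of the other poles is a gradient $\nabla\chi_k$. In polar coordinates about $y_k$, write
$$
v_k:=e^{-i\chi_k}u=\sum_{m\in\mathbb Z}f_{k,m}(r)e^{-im\theta}.
$$
Then
$$
\int_{B_k}|\nabla_Au|^2=2\pi\sum_m\int_0^{R_k}\Big(|f_{k,m}'|^2+\frac{(m+\alpha)^2}{r^2}|f_{k,m}|^2\Big)r\,dr.\tag{3.1}
$$
Since $|m|\le m^2$, and $2\alpha\le\eta$ for small $c_0$,
$$
(m+\alpha)^2-\alpha^2+\nu^2\ge(1-\eta)(m^2+\nu^2).
$$
Also, $r|f'|^2+\mu^2|f|^2/r\ge\mu(|f|^2)'$ for every $\mu\ge0$. We split $1-\eta=2\eta+\vartheta$, with $\vartheta:=1-3\eta$, and obtain
$$
\int_{B_k}\Big(|\nabla_Au|^2-\frac{\alpha^2-\nu^2}{r^2}|u|^2\Big)\ge2\eta\int_{B_k}|\nabla v_k|^2+2\pi\vartheta\sum_m\sqrt{m^2+\nu^2}\,|f_{k,m}(R_k)|^2.\tag{3.2}
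$$

*Outside the discs.* Let $\Omega:=\mathbb R^2\setminus\bigcup_kB_k$ and $\mathbf j:=\operatorname{Im}(\bar u\nabla_Au)$, and write $\nabla_A=(D_1,D_2)$. The field $\mathbf j$ is smooth and compactly supported. Since $\operatorname{curl}A=0$ on the support of $u$,
$$
\operatorname{curl}\mathbf j=2\operatorname{Im}\big(\overline{D_1u}\,D_2u\big)\le|\nabla_Au|^2 .
$$
The integral of $\operatorname{curl}\mathbf j$ over the plane is zero. Stokes' theorem on each disc therefore gives
$$
\int_\Omega|\nabla_Au|^2\ge-\sum_k\oint_{\partial B_k}\mathbf j\cdot dx=2\pi\sum_k\sum_m(m+\alpha)|f_{k,m}(R_k)|^2.\tag{3.3}
$$
We use (3.3) for the fraction $\vartheta$ of the energy in $\Omega$. The remaining fraction is at least $\eta\int_\Omega|\nabla|u||^2$.

*The boundary terms.* After adding (3.2), the coefficient of $|f_{k,m}(R_k)|^2$ is $2\pi\vartheta(\sqrt{m^2+\nu^2}+m+\alpha)\ge0$. We keep only the term $m=0$. It equals $2\pi\vartheta(\alpha+\nu)|b_k|^2$, where $b_k$ is the mean of $v_k$ on $\partial B_k$.

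We have $|b_k|^2\ge(1-\eta)|v_k|^2-\eta^{-1}|v_k-b_k|^2$. Averaging over $B_k$ and using the Poincaré inequality for functions with zero boundary mean gives
$$
2\pi\vartheta(\alpha+\nu)|b_k|^2\ge(1-4\eta)\frac{2(\alpha+\nu)}{R_k^2}\int_{B_k}|u|^2-\frac{C\alpha}{\eta}\int_{B_k}|\nabla v_k|^2 .
$$
For small $c_0$ we have $C\alpha/\eta\le\eta$. This leaves $\eta\int_{B_k}|\nabla v_k|^2\ge\eta\int_{B_k}|\nabla|u||^2$ from (3.2), and the proof is complete. ∎

Apply the proposition in the variable $x_j$ with the discs $B_{kj}$, integrate in the other variables, and sum over $j$. Under the same conditions on $\eta,\nu,\alpha$, every $u\in\mathcal C_N$ with $N\ge3$ satisfies
$$
T[u]\ge\eta\int\big|\nabla|u|\big|^2+(\alpha^2-\nu^2)\int I|u|^2+(1-4\eta)(\alpha+\nu)\int w|u|^2.\tag{3.4}
$$

## 4. The long-range part of the weight

Here we bound $2W-I$ by the first and last terms of (3.4), keeping track of the coefficient of $\log N$. No magnetic field enters this section.

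**Lemma 4.1 (Pointwise logarithmic bound).** *For $N>M\ge2$ and $K\ge4$,*
$$
2W-I\le\pi\Big(1+\frac3K\Big)^2S\log N+CK^2MY .
$$

*Proof.* Call a pair in (2.2) *near* if $r_{jk}<K\max\{\ell_j,\ell_k\}$, and *far* otherwise.

*Near pairs.* Since $d_j\le r_{jk}+d_k$, every pair in (2.2) satisfies $3r_{jk}\ge\max\{d_j,d_k\}$. By symmetry, it suffices to fix $k$ and sum over those $j$ with $d_k/3\le r_{jk}<K\ell_j$.

Suppose that such a $j$ has $t\le r_{jk}<2t$. Then $Q(j)$ contains a square of side $t/K$ lying in $B(x_k,4t)$. At most $16\pi K^2$ members of $\mathcal P$ have this property, and each contains at most $M$ points. Summing over $t=2^id_k/3$, $i\ge0$, gives at most $CK^2Md_k^{-2}$.

*Far pairs.* Let $\varrho:=\sum_k\ell_k^{-2}\mathbf 1_{Q(k)}$, so that $\int\varrho=N$ and $\int\varrho^2=S$. If the pair is far, $x\in Q(j)$ and $y\in Q(k)$, then
$$
\max\{\ell_j,\ell_k\}\le|x-y|\le(1+3/K)\,r_{jk}.
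$$
Averaging over $x$ and $y$, we bound the sum over far pairs by
$$
\Big(1+\frac3K\Big)^2\iint_{\mathcal G}\frac{\varrho(x)\varrho(y)}{|x-y|^2}\,dx\,dy,\qquad \mathcal G:=\big\{\min(\varrho(x),\varrho(y))\,|x-y|^2\ge1\big\}.
$$
On the set where $\varrho(x)|x-y|^2>N$, the integrand is at most $\varrho(x)^2\varrho(y)/N$, so this set contributes at most $S$. The same holds with $x$ and $y$ exchanged. On the rest of $\mathcal G$, the inequality $2\varrho(x)\varrho(y)\le\varrho(x)^2+\varrho(y)^2$ bounds the integral by
$$
\int\varrho(x)^2\int_{1\le\varrho(x)|z|^2\le N}\frac{dz}{|z|^2}\,dx=\pi S\log N .
$$
The two terms $S$ are absorbed using $S\le8MY$. ∎

**Lemma 4.2 (Averaging the soft potential).** *For every $\eta\in(0,1]$ there are $M$ and $C_\eta$ such that, for $N>M$ and $\rho$ as in Lemma 2.2,*
$$
(2\pi-\eta)\int S\rho^2\le\int w\rho^2+C_\eta\int|\nabla\rho|^2 .
$$

*Proof.* For $n\ge3$ points in $\Lambda$, define $w^{(n)}$ in the same way as $w$, but keep the term $(k,j)$ only on the set
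$$
G_{kj}:=\{1/n\le\delta_{kj}\le\operatorname{dist}(x_k,\partial\Lambda)\}.
$$
The function $w^{(n)}$ is bounded. On $G_{kj}$, additional points outside $\Lambda$ do not change $\delta_{kj}$. Hence, on each cell, $w$ dominates the sum over $Q\in\mathcal P$ of the rescaled functions $|Q|^{-1}w^{(n_Q)}$, where $w^{(n)}:=0$ for $n<3$.

The set $G_{kj}$ does not depend on $x_j$, and on it $B_{kj}\subset\Lambda$. Integrating first in $x_j$ gives
$$
\bar w_n:=\int_{\Lambda^n}w^{(n)}=2\pi n(n-1)\,|G_{12}| .
$$
Comparing both $\delta_{12}$ and $\operatorname{dist}(x_1,\partial\Lambda)$ with $n^{-1/4}$, we get, for large $n$,
$$
1-|G_{12}|\le\frac\pi n+4n^{-1/4}+(1-\pi n^{-1/2})^{n-2}.
$$
Thus $\bar w_n\ge(2\pi-\eta/4)n^2$ for all $n\ge n_0(\eta)$.

Let $\bar\rho$ be the mean of $\rho$ on $\Lambda^n$. For $0<t<1$ we have $\rho^2\ge(1-t)\bar\rho^2-t^{-1}(\rho-\bar\rho)^2$. The Poincaré inequality then yields
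$$
\int_{\Lambda^n}w^{(n)}\rho^2+C_{n,t}\int_{\Lambda^n}|\nabla\rho|^2\ge(1-t)\,\bar w_n\int_{\Lambda^n}\rho^2 .
$$
Fix $t$ so that $(1-t)\bar w_n\ge(2\pi-\eta/2)n^2$ for $n\ge n_0$. On each cell, apply the rescaled inequality to the variables in each $Q$ with $n_0\le n_Q\le M$, keeping the other variables fixed. Sum over $Q$ and over the cells, and use (2.3) with $M$ large in terms of $\eta$. Only finitely many constants $C_{n,t}$ occur. ∎

**Proposition 4.3 (Logarithmic estimate).** *For $\eta\in(0,1]$, $N\ge3$ and $\rho$ as in Lemma 2.2,*
$$
\int(2W-I)\rho^2\le\Big(\big(\tfrac12+\eta\big)\log N+C_\eta\Big)\int w\rho^2+C_\eta\log N\int|\nabla\rho|^2 .
$$

*Proof.* Take $M$ from Lemma 4.2, and choose $K$ with $\pi(1+3/K)^2\le(\frac12+\eta)(2\pi-\eta)$. If $N>M$, combine Lemmas 4.1, 4.2 and 2.2. If $N\le M$, then (2.2) gives $2W-I\le4MY$, and Lemma 2.2 suffices. ∎

## 5. Proof of Theorems 1.1 and 1.2

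By Lemma 2.1, $\kappa_N\le\kappa_N^{\rm s}\le\kappa_2^{\rm s}=2\alpha^2$ for $0<\alpha\le\frac12$. Parts 1 and 2 of Theorem 1.1 therefore follow from (1.3).

### 5.1. The deficit and the lower bound

The case $N=2$ is known, so let $N\ge3$. Put
$$
\eta:=\frac\varepsilon{24},\qquad s:=\min\Big\{\alpha,\frac{2-\varepsilon}{\log N}\Big\},\qquad\nu:=\alpha-s .
$$
Then $\kappa:=2(\alpha^2-\nu^2)=2s(\alpha+\nu)$ is the left side of (1.3).

Let $u\in\mathcal C_N$ and $\rho:=|u|$. For $\alpha\le c_0\eta^2$, inequality (3.4) gives
$$
T[u]-\kappa\int W\rho^2\ge\eta\int|\nabla\rho|^2+(\alpha+\nu)\int\big((1-4\eta)w-s(2W-I)\big)\rho^2 .
$$
Apply Proposition 4.3, and use $s\log N\le2-\varepsilon$, $s\le\alpha$ and $\alpha+\nu\le2\alpha$. We find
$$
T[u]-\kappa\int W\rho^2\ge(\eta-4\alpha C_\eta)\int|\nabla\rho|^2+(\alpha+\nu)\Big(\frac\varepsilon2-6\eta-\alpha C_\eta\Big)\int w\rho^2 .
$$
If $8\alpha C_\eta\le\eta$, the right side is at least $\frac\varepsilon{48}\int|\nabla\rho|^2$. This proves the lower bound in (1.3) and, when $s=\alpha$, the inequality of Theorem 1.2.

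By (1.2), a Cauchy sequence for $T^{1/2}$ converges in $L^2(W\,dX)$ and in $H^1_{\rm loc}(\mathbb R^{2N}\setminus\Gamma)$. Elements of the completion are therefore functions, and the deficit bound extends to them by lower semicontinuity. If the deficit vanishes, then $|u|$ is constant on the connected set $\mathbb R^{2N}\setminus\Gamma$. Since $\int W|u|^2<\infty$, it follows that $u=0$. This proves Theorem 1.2. ∎

### 5.2. The upper bound

For $n\ge2$ and $\kappa\ge0$, define the Dirichlet energy
$$
D_n(\kappa):=\inf\Big\{T[u]-\kappa\int W|u|^2:\ u\in C_c^\infty(\Lambda^n\setminus\Gamma),\ \|u\|_2=1\Big\},
$$
and let $D_n^{\rm s}(\kappa)$ be its symmetric counterpart.

In these infima we may use any $u$ that is supported in $\overline\Lambda^{\,n}$, is locally Lipschitz off $\Gamma$, and has $\int(|\nabla u|^2+W|u|^2)<\infty$. Indeed, cutting off the sets $\{r_{jk}<\delta\}$ changes $u$ by $o(1)$ in this norm as $\delta\to0$, by dominated convergence. The result can then be smoothed in $H^1_0$. The norm controls $T$ because $|\mathbf A|^2\le C_{n,\alpha}W$.

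**Lemma 5.1 (Tiling).** *There is an absolute constant $C_0$ such that, if $N\ge n$, $\kappa>0$ and*
$$
D_n(\kappa)<\kappa n^2\Big(\frac\pi2\log\frac Nn-C_0\Big),\tag{5.1}
$$
*then $\kappa_N<\kappa$. The same holds for $D_n^{\rm s}$ and $\kappa_N^{\rm s}$.*

*Proof.* Let $m:=\lfloor\sqrt{N/n}\rfloor$, and glue $m^2$ translates of one trial function in an $m\times m$ array of unit squares. On the support of the resulting function, the pairs in different squares contribute to $W$ at least
$$
\frac{n^2}2\sum_{h\in\mathbb Z^2,\ 0<|h|\le m}\frac{m^2-2m|h|}{(|h|+\sqrt2)^2}\ge n^2m^2(\pi\log m-C).
$$
Since $\log m\ge\frac12\log(N/n)-\log2$, condition (5.1) makes $T[u]-\kappa\int W|u|^2$ negative for a suitable trial function. Hence $\kappa_N\le\kappa_{nm^2}<\kappa$. ∎

**Lemma 5.2 (Correlated product states).** *Let $0<\nu\le\alpha\le\frac12$, and let $\Lambda'$ be an open square of side $\lambda\in[1,2]$. Let $\varphi$ be a random element of $C_c^\infty(\Lambda')$ with $\|\varphi\|_2=1$ and $|\varphi|+|\nabla\varphi|\le L$. Put $g:=\mathbb E|\varphi|^2$ and $\bar A:=\alpha(n-1)\,\mathbf a*g$. Then, for $n>C_L$,*
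$$
D_n(2\alpha^2-2\nu^2)\le\frac{\lambda^2}{1-C_L/n}\Big(n\,\mathbb E\|\nabla_{\bar A}\varphi\|_2^2+2\pi\nu n^2\|g\|_\infty(1+C\alpha\log n)+C_L\Big).
$$
*If $\varphi$ is deterministic, the same bound holds for $D_n^{\rm s}$.*

*Proof.* Let $b:=n^{-9}$ and $f(r):=\min\{1,(r/b)^\nu\}$. With independent copies $\varphi_j$ of $\varphi$, set
$$
\Phi:=\prod_j\varphi_j(x_j),\qquad J:=\prod_{j<k}f(r_{jk}),\qquad u:=J\Phi .
$$
This is an admissible function on $(\Lambda')^n$ because $\nu>0$. Since $0\le1-J^2\le\sum_{l<m}\mathbf 1_{\{r_{lm}<b\}}$, we have $\|u\|_2^2\ge1-C_L/n$.

Expanding the squares gives
$$
|\nabla_{\mathbf A}u|^2-2(\alpha^2-\nu^2)W|u|^2=J^2\sum_jG_j+\big(2\nu^2WJ^2+|\nabla J|^2\big)|\Phi|^2+2J\nabla J\cdot\operatorname{Re}(\bar\Phi\nabla\Phi).
$$
Here, with $\mathbf a_{jk}:=\mathbf a(x_j-x_k)$ and with $k,l\ne j$,
$$
G_j:=|\nabla_{x_j}\Phi|^2-2\alpha\sum_k\mathbf a_{jk}\cdot\operatorname{Im}(\bar\Phi\nabla_{x_j}\Phi)+\alpha^2\sum_{k\ne l}\mathbf a_{jk}\cdot\mathbf a_{jl}\,|\Phi|^2 .
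$$
By independence,
$$
\mathbb E\int G_j=\mathbb E\int\Big(|\nabla\varphi|^2-2\bar A\cdot\operatorname{Im}(\bar\varphi\nabla\varphi)+\frac{n-2}{n-1}|\bar A|^2|\varphi|^2\Big)\le\mathbb E\|\nabla_{\bar A}\varphi\|_2^2 .
$$

The error $\sum_j\int(1-J^2)|G_j|$ is bounded by $Cn^5$ terms. After the unaffected variables are integrated out, each term involves at most five particles. It is bounded by $C_L$ times the integral of $1$, $r_{jk}^{-1}$ or $r_{jk}^{-1}r_{jl}^{-1}$ over a set $\{r_{lm}<b\}$ of measure $O(b^2)$. These functions belong to $L^{3/2}((\Lambda')^5)$. By Hölder's inequality, the error is at most $C_Ln^5b^{2/3}\le C_L$.

Next, $|\nabla_{x_j}J|\le\sum_kf'(r_{jk})$ and $\int_{\mathbb R^2}f'(|x|)\,dx\le2\pi b$. The last term in the expansion and the off-diagonal terms in the resulting bound for $|\nabla J|^2$ therefore contribute at most $C_L(n^2b+n^3b^2)$. Since $J\le f(r_{jk})$, the remaining terms have expected integral at most
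$$
n^2\|g\|_\infty\int_{|x|<3}\Big(f'(|x|)^2+\frac{\nu^2f(|x|)^2}{|x|^2}\Big)dx=2\pi\nu n^2\|g\|_\infty\Big(1+\nu\log\frac3b\Big).
$$
Some realization of $u$ has energy at most the expected value. Normalize it and rescale $\Lambda'$ to $\Lambda$. ∎

**Proposition 5.3 (Landau trial states).** *For every $\eta\in(0,1)$ there is $\beta\ge1$ such that, for all sufficiently small $\alpha$, all $0<\nu\le\alpha$ and $n=\lceil\beta/\alpha\rceil$,*
$$
D_n(2\alpha^2-2\nu^2)\le2\pi(1+\eta)^4(\alpha+\nu)n^2 .
$$

*Proof.* The lowest eigenvalue of $-\Delta+\pi^2|x|^2$ in the plane is $2\pi$. We truncate its ground state and dilate it. For large $\beta$, this gives a real normalized $\phi\in C_c^\infty(B(0,\eta/2))$ with
$$
\int\big(|\nabla\phi|^2+\pi^2\beta^2|x|^2\phi^2\big)\le2\pi\beta(1+\eta).
$$
Let $g:=\mathbf 1_\Lambda*\phi^2\le1$ and $\bar A:=\alpha(n-1)\,\mathbf a*g$. The field $\bar B:=\operatorname{curl}\bar A$ satisfies $0\le\bar B\le2\pi\beta$.

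For $y\in\Lambda$, put $\chi_y(x):=\int_0^1\bar A(y+t(x-y))\cdot(x-y)\,dt$. Then
$$
\bar A(x)-\nabla\chi_y(x)=(x-y)^\perp\int_0^1t\,\bar B(y+t(x-y))\,dt,
$$
and this vector has length at most $\pi\beta|x-y|$. Hence $\varphi_y:=e^{i\chi_y}\phi(\cdot-y)$ satisfies
$$
\|\nabla_{\bar A}\varphi_y\|_2^2\le2\pi\beta(1+\eta)\le2\pi\alpha n(1+\eta).
$$
Take $y$ uniformly distributed in $\Lambda$, so that $\mathbb E|\varphi_y|^2=g$. Lemma 5.2 applies with $\lambda=1+\eta$ and with $L$ depending only on $\eta$. As $\alpha\to0$, we have $\alpha\log n\to0$ and $\alpha n^2\to\infty$. The error terms are therefore absorbed by one more factor $1+\eta$, uniformly in $\nu$. ∎

We can now prove the upper bound in (1.3). Let $s:=(2+\varepsilon)/\log N$. Since $\kappa_N\le2\alpha^2$, we may assume that $s<\alpha$. Put $\nu:=\alpha-s$ and $\kappa:=2s(\alpha+\nu)=\mathcal K(\alpha,s)$.

Choose $\eta$ with $2(1+\eta)^4<2+\varepsilon/2$, and take $n$ from Proposition 5.3. For small $\alpha$ we have $N>e^{2/\alpha}\ge n$, and the right side of (5.1) is at least
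$$
\pi(\alpha+\nu)n^2\big(2+\varepsilon-\alpha\log n-C\alpha\big)\ge\pi(\alpha+\nu)n^2\Big(2+\frac\varepsilon2\Big)>D_n(\kappa).
$$
Lemma 5.1 gives $\kappa_N<\kappa$, which completes the proof of Theorem 1.1. ∎

## 6. Arbitrary flux

This section proves Theorem 1.3. Formula (3.1) holds for every real $\alpha$, and $(m+\alpha)^2\ge\bar\alpha^2$. Thus $\bar\alpha^2\int I_j|u|^2\le\int|\nabla_{\mathbf A_j}u|^2$. Since $w_j\le2I_j$, Lemma 2.2 gives, for $\alpha\notin\mathbb Z$,
$$
\int(I_j+w_j+Y_j)|u|^2\le\frac C{\bar\alpha^2}\int|\nabla_{\mathbf A_j}u|^2.\tag{6.1}
$$
Together with Proposition 4.3, this yields
$$
\kappa_N(\alpha)\ge\frac{c\,\bar\alpha^2}{\log N}.\tag{6.2}
$$
In the other direction, Lemma 5.1 and $D_n(\kappa)\le D_n(0)$ imply
$$
\kappa_N(\alpha)\le\frac{D_n(0)/n^2}{\frac\pi2\log(N/n)-C_0}\tag{6.3}
$$
whenever the denominator is positive. The same holds in the symmetric case.

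### 6.1. Uniform bounds

For $\alpha\le\alpha_1$, the lower bound in part 1 follows from (1.3) with $\varepsilon=1$, because $\mathcal K(\alpha,t)\ge2\alpha\min\{\alpha,t\}$. For $\alpha_1\le\alpha\le\frac12$ it follows from (6.2).

For the upper bound, apply Lemma 5.2 with one fixed function $\varphi$, with $\nu=\alpha$, and with $n=\lceil n_1/\alpha\rceil$ for a large absolute constant $n_1$. The potential $\bar A$ is bounded by an absolute constant, so $D_n^{\rm s}(0)\le C\alpha n^2$, as in [LSe]. If $\alpha\log N$ exceeds a large absolute constant, the denominator in (6.3) is at least $\log N$, and hence $\kappa_N^{\rm s}\le C\alpha/\log N$. Otherwise we use $\kappa_N^{\rm s}\le2\alpha^2$. ∎

### 6.2. The limit of many particles

We give the argument for $\kappa_N$ and $e=e(\alpha)$. Every construction preserves permutation symmetry, so the argument also applies to $\kappa_N^{\rm s}$ and $e^{\rm s}$. Gluing one-particle functions in $\lceil\sqrt n\,\rceil^2$ subsquares of $\Lambda$ shows that $e<\infty$.

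**Lemma 6.1 (Change of boundary condition).** *For every $\delta>0$,*
$$
D_n(0)^{1/2}\le(1+\delta)\Big(E_n^{1/2}+C_\delta\big(n+\sqrt{nE_n}\big)^{1/2}\Big).
$$

*Proof.* Choose a smooth function $\zeta$ on $[0,1+\delta]$ that vanishes at the endpoints, satisfies $0<\zeta\le1$ in the interior, and has $\int\zeta^2=1$. Let $F$ act on each real coordinate by $t\mapsto\int_0^t\zeta^2$. Let $Z$ be the product of the values of $\zeta$ at all $2n$ coordinates, so that $Z^2=\det DF$.

For distinct $x,y\in(0,1+\delta)^2$ we have $(Fx-Fy)\cdot(x-y)>0$. The angle $\arg(x-y)-\arg(Fx-Fy)$ thus has a smooth branch with values in $(-\frac\pi2,\frac\pi2)$, and this branch is symmetric in $x$ and $y$. Let $\Theta$ be its sum over all pairs.

Given $u\in\mathcal C_n$, normalized on $\Lambda^n$ and with energy $E$ there, set $v:=e^{i\alpha\Theta}Z\,(u\circ F)$ on $(0,1+\delta)^{2n}$. This function is Lipschitz and normalized, and it vanishes on the boundary and near $\Gamma$. By (2.1),
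$$
e^{-i\alpha\Theta}\nabla_{\mathbf A}v=Z\,DF\,(\nabla_{\mathbf A}u)\circ F+(u\circ F)\nabla Z .
$$
The matrix $DF$ is diagonal with entries in $[0,1]$, so the first term has squared norm at most $E$.

For the second term, we use $\sup_{(0,1)}h^2\le\int_0^1(h^2+2|hh'|)$ in each coordinate, with $h=|u|$. Its squared norm is then at most
$$
\|\zeta'\|_2^2\sum_{i=1}^{2n}\Big(1+2\big\|\partial_i|u|\big\|_{L^2(\Lambda^n)}\Big)\le C_\delta\big(n+\sqrt{nE}\big).
$$
Rescale to $\Lambda^n$ and let $E\to E_n$. ∎

It follows that $\liminf_nD_n(0)/n^2\le e$. Letting $N\to\infty$ in (6.3) for each fixed $n$, we obtain
$$
\limsup_{N\to\infty}\kappa_N\log N\le\frac{2e}\pi .
$$
In view of (6.2), this also shows that $e>0$.

For the lower bound, let $0<\eta<e/2$ and choose $n_0$ such that $E_n\ge(e-\eta)n^2$ for $n\ge n_0$. Fix a cell and a square $Q\in\mathcal P$. For almost every position of the other particles, they lie outside $\overline Q$. Their flux can then be removed by a gauge transformation that is symmetric in the particles of $Q$. The energy of these particles is therefore at least $E_{n_Q}/|Q|$ times the squared norm.

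Sum over squares and cells, and use (2.3) with $M$ large. For $N>M$ this gives
$$
T[u]\ge(e-2\eta)\int S|u|^2 .
$$
Lemma 4.1 and (6.1) now yield
$$
2\int W|u|^2\le\Big(\frac{\pi(1+3/K)^2}{e-2\eta}\log N+\frac{CK^2M}{\bar\alpha^2}\Big)T[u].
$$
Let $N\to\infty$, and then let $K\to\infty$ and $\eta\to0$. We conclude that $\liminf_N\kappa_N\log N\ge2e/\pi$. ∎

## 7. The fractional inequality

We finish with the proof of Theorem 1.5. Let $t_k$ be the distance from $x_k$ to its nearest neighbor, and put
$$
V_j:=\sum_{k\ne j}\frac{\mathbf 1_{2B_{kj}}(x_j)}{r_{jk}^2}\le I_j+4Y_j .
$$
By (6.1), $L_j\ge c\bar\alpha^2V_j$ in the sense of forms. The Löwner–Heinz theorem [H] states that an inequality between nonnegative self-adjoint operators is preserved under powers $\sigma\in(0,1)$. By Lemma 2.2, $V_j$ has at most five nonzero terms. Hence
$$
\sum_j\|L_j^{\sigma/2}u\|_2^2\ge c\,\bar\alpha^{2\sigma}\sum_j\int V_j^\sigma|u|^2\ge\frac c5\,\bar\alpha^{2\sigma}\sum_k\int t_k^{-2\sigma}|u|^2 .
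$$

For fixed $k$, the points $x_j$ with $t_j\ge t_k$ have mutual distances at least $t_k$. The $i$-th nearest of them to $x_k$ is thus at distance at least $c\sqrt i\,t_k$. Assigning each pair to a member with the smaller value of $t$, we get
$$
\sum_{j<k}r_{jk}^{-2\sigma}\le C_\sigma N^{1-\sigma}\sum_kt_k^{-2\sigma}.
$$
This proves the lower bound.

For the upper bound, glue $N$ translates of a fixed normalized one-particle function in unit squares contained in a square of side $\lceil\sqrt N\rceil$. Jensen's inequality for the spectral measure gives $\|L_j^{\sigma/2}u\|_2^2\le\|\nabla_{\mathbf A_j}u\|_2^{2\sigma}\le C$. On the support of $u$, we have $\sum_{j<k}r_{jk}^{-2\sigma}\ge cN^{2-\sigma}$. The quotient is therefore at most $CN^{\sigma-1}$. ∎
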